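\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\shf{{\cal F}}
\def\shg{{\cal G}}
\def\shk{{\cal K}}
\def\eps{\varepsilon}
\def\uo{{\bf u_0}}

\title{Forward Feynman-Kac type representation of semilinear PDEs:\\
sharp uniqueness condition, exact particle error and critical bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the forward Feynman-Kac equation associated by Le Cavil, Oudjane and Russo with the PDE $\partial_tu=L_t^*u+u\Lambda(t,x,u,\nabla u)$, and its approximation by $N$ weighted particles with bandwidth $\eps$. We prove existence for every initial law, and uniqueness under a sharp condition on that law. We show that the particle system converges in $W^{1,1}_{\rm loc}$ if and only if $N\eps^{d+2}\to\infty$; only logarithmic bandwidths were previously allowed. For bounded initial densities with a moment condition, the $W^{1,1}$ error is equivalent to the kernel bias plus $(N\eps^{d+2})^{-1/2}$. When $N\eps^{d+2}$ has a finite limit, the particles approach a different PDE, which we identify.
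\end{abstract}

\medskip\noindent{\bf Key words and phrases:} Semilinear PDEs; Nonlinear Feynman-Kac equation; Moderately interacting particles; Kernel estimators; Critical scaling.

\medskip\noindent{\bf 2020 AMS-classification:} 60H30; 60J60; 60K35; 65C35; 35K58.

\section{Introduction}

This paper is concerned with the forward probabilistic representation of the nonconservative PDE
\begin{equation}\label{eq:PDE}
\left\{\begin{array}{l}
\partial_t u=L_t^*u+u\,\Lambda(t,x,u,\nabla u),\qquad (t,x)\in\,]0,T]\times\R^d,\\
u(0,\cdot)=\uo,
\end{array}\right.
\end{equation}
where $\uo$ is a probability measure and $L_t^*$ is the formal adjoint of the generator $L_t$ of the diffusion
$$
dY_t=\Phi(t,Y_t)\,dW_t+g(t,Y_t)\,dt,\qquad Y_0\sim\uo .
$$
Le Cavil, Oudjane and Russo \cite{LOR} showed that \eqref{eq:PDE} is equivalent to the {\bf Feynman-Kac equation}
\begin{equation}\label{eq:FK}
\int_{\R^d}\varphi(x)u_t(x)\,dx=\E\Big[\varphi(Y_t)\exp\int_0^t\Lambda\big(s,Y_s,u_s(Y_s),\nabla u_s(Y_s)\big)ds\Big],\qquad\varphi\in C_b(\R^d).
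\end{equation}
Given independent copies $\xi^1,\xi^2,\dots$ of $Y$ and a mollifier $K_\eps=\eps^{-d}K(\cdot/\eps)$, they introduced the particle approximation
\begin{equation}\label{eq:PS}
u^{\eps,N}_t=\frac1N\sum_{j=1}^NV^j_t\,K_\eps(\cdot-\xi^j_t),\qquad
V^j_t=\exp\int_0^t\Lambda\big(s,\xi^j_s,u^{\eps,N}_s(\xi^j_s),\nabla u^{\eps,N}_s(\xi^j_s)\big)ds .
\end{equation}
Their main results hold for a non-degenerate diffusion, a bounded Lipschitz $\Lambda$ and an initial density in $L^\infty\cap W^{1,1}$. Equation \eqref{eq:FK} is then well-posed (Theorem 3.6 and Corollary 3.8 of \cite{LOR}), and the Monte Carlo part of the error in $W^{1,1}$ is at most
\begin{equation}\label{eq:old}
C\,(N\eps^{d+4})^{-1/2}\exp(C\eps^{-d-1})
\end{equation}
(Proposition 5.2 and Corollary 5.3 of \cite{LOR}). This bound is only useful when $\eps$ decreases logarithmically in $N$.

To our knowledge \eqref{eq:old} has not been improved. The same restriction on $\eps$ appears in the time-discretized scheme of \cite{LOR4}, see also the survey \cite{IOR}, although the simulations of \cite{LOR4} point to a best bandwidth of order $N^{-1/(d+4)}$. The well-posedness theory of \cite{LieberOR} allows a density dependent drift but no gradient in $\Lambda$, and the path-dependent extension \cite{MTU} keeps the kernel fixed.

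More is known for other moderately interacting systems, whose study goes back to Oelschl\"ager \cite{Oel85,Oel89}. Algebraic bandwidths were reached by semigroup methods in \cite{FLO,ORT}; see also \cite{BM} for density dependent drifts. The whole range $N\eps^d\to\infty$ is covered in \cite{FH} for the Fisher-KPP equation and in \cite{KP} for the porous medium equation. These two works use, respectively, a pair interaction and a gradient flow structure. System \eqref{eq:PS} has neither, and we will see that for it the condition $N\eps^d\to\infty$ is not sufficient, even for the convergence of the total mass to the right value.

We keep the hypotheses of \cite{LOR} on $\Phi,g,\Lambda$. Our contributions are the following.
\begin{enumerate}
\item Equation \eqref{eq:FK} has a solution for every $\uo$. It is unique if $\sup_x\uo(B(x,r))=o(r^{d-2}/\log\frac1r)$, see Theorem \ref{thm:WP}. This covers all laws when $d=1$, and all densities in $L^q$ with $q>d/2$. For $d\ge2$, uniqueness can fail if $o$ is replaced by $O$, or if $q=d/2$, see Proposition \ref{prop:NU}.
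\item For a bounded initial density with a moment of order $d+1$, Theorem \ref{thm:rate} gives the two-sided estimate
$$
\int_0^T\E\|u^{\eps,N}_t-u_t\|_{W^{1,1}}\,dt\ \asymp\ \int_0^T\|K_\eps*u_t-u_t\|_{W^{1,1}}\,dt+\frac1{\sqrt{N\eps^{d+2}}},
$$
valid for each $\Lambda$, together with an upper bound at each fixed time.
\item If moreover $\Lambda$ and $u$ are smooth and $K$ is centered, the $L^1$ error is $O(N^{-2/(d+4)})$ for $\eps=N^{-1/(d+4)}$, see Theorem \ref{thm:L1} and Remark \ref{rem:L1}. This is the classical rate of kernel density estimation.
\item Suppose that $N\eps^d\to\infty$ and $(N\eps^{d+2})^{-1/2}\to\sigma\in[0,\infty]$. Theorem \ref{thm:crit} identifies the limit of $u^{\eps,N}$. For $0<\sigma<\infty$ it solves a system of two PDEs, in which $\Lambda$ is averaged against a Gaussian law. Convergence to $u$ in $W^{1,1}_{\rm loc}$ holds if and only if $N\eps^{d+2}\to\infty$, for all the initial laws in the uniqueness class of item 1, see Corollary \ref{cor:iff}.
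\end{enumerate}
As in \cite{LOR}, we do not treat unbounded $\Lambda$, or coefficients $\Phi,g$ depending on $u$.

The exponential in \eqref{eq:old} comes from using $\|\nabla K_\eps\|_\infty$ as a Gronwall constant. We use instead the fact that a change of weight made at time $s$ is spread out by the diffusion before it is felt at time $t$. This replaces $\|\nabla K_\eps\|_\infty$ by $(t-s)^{-1/2}$. The idea of exploiting parabolic smoothing at the particle level is that of \cite{FLO,ORT}. The specific difficulty here is that $\nabla u^{\eps,N}$ is evaluated at the particles, on which all the weights depend; it is resolved in Lemma \ref{lem:key}. The proof of Theorem \ref{thm:crit} follows the pattern of local equilibrium arguments for hydrodynamic limits \cite{KL}. Limits that depend on the kernel are known in that theory for $N\eps^d$ of order one \cite{BL}; here they occur while each particle still has a diverging number of neighbors.

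\section{Preliminaries}

\subsection{Notations}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $\langle\nu,\varphi\rangle$ for the integral of $\varphi$ against a measure or a density $\nu$. We set
$$
Jf:=(f,\nabla f),\qquad \|f\|_{1,1}:=\|Jf\|_1,\qquad a:=\Phi\Phi^t .
$$
The following assumption is in force throughout.

\begin{ass}\label{ass:1}
\begin{enumerate}
\item $\Phi$ and $g$ are bounded and continuous, as are their space derivatives up to order three. They are H\"older continuous in $t$ uniformly in $x$, and $a\ge c_aI_d$ for some $c_a>0$.
\item $\Lambda(t,x,y,z)$ is Borel, $|\Lambda|\le M$, and $\Lambda$ is Lipschitz in $(y,z)\in\R\times\R^d$, uniformly in $(t,x)$.
\item $K\in W^{1,\infty}(\R^d)$, $\int K=1$ and $\int(1+|x|)^{d+1}|JK(x)|\,dx<\infty$. A bounded Borel version of $\nabla K$ is fixed.
\end{enumerate}
\end{ass}

The kernel may change sign. We always take $\eps\in\,]0,1]$. The positive constants $c,C$ may depend on $d,T,\Phi,g,\Lambda,K,\uo$, but never on $N$ or $\eps$. Any further dependence is shown by a subscript or stated.

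\subsection{Mild solutions}

The transition density of $Y$ is denoted by $p(s,x,t,y)$. Its properties are recalled in Lemma \ref{lem:kernel}. In particular, for a Gaussian convolution semigroup $(G_t)$,
\begin{equation}\label{eq:gauss}
|\nabla_x^jp(s,x,t,y)|+|\nabla_y^jp(s,x,t,y)|\le C(t-s)^{-j/2}G_{t-s}(y-x),\qquad j=0,1,2.
\end{equation}
We set $P_{s,t}\varphi(x)=\int p(s,x,t,y)\varphi(y)dy$ and $P^*_{s,t}\nu(y)=\int p(s,x,t,y)\nu(dx)$. The density of $Y_t$ is $p_t:=P^*_{0,t}\uo$.

\begin{defi}
A function $u\in L^1([0,T],W^{1,1}(\R^d))$ is a {\bf mild solution} of \eqref{eq:PDE} if
\begin{equation}\label{eq:mild}
u_t=p_t+\int_0^tP^*_{s,t}\big(u_s\Lambda(s,\cdot,Ju_s)\big)ds,\qquad t\in\,]0,T].
\end{equation}
\end{defi}

We will use Proposition 3.3 of \cite{LOR}: if $\ell$ is bounded and Borel, the equation $\nu_t=p_t+\int_0^tP^*_{s,t}(\ell_s\nu_s)ds$ has exactly one measure-valued solution with $\int_0^T\|\nu_t\|_{TV}dt<\infty$, given by
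$$
\langle\nu_t,\varphi\rangle=\E\Big[\varphi(Y_t)\exp\int_0^t\ell_s(Y_s)ds\Big].
$$
So \eqref{eq:mild} and \eqref{eq:FK} are equivalent (Theorem 3.5 of \cite{LOR}). By \eqref{eq:FK}, and then by \eqref{eq:mild} and \eqref{eq:gauss}, every solution satisfies
\begin{equation}\label{eq:apriori}
e^{-Mt}p_t\le u_t\le e^{Mt}p_t,\qquad |Ju_t|\le Ct^{-1/2}\,G_t*\uo .
\end{equation}

Let $\shk_0$ be the set of functions $v_t=p_t+\int_0^tP^*_{s,t}\nu_s\,ds$, where $(\nu_s)$ is a measurable family of signed measures with $\|\nu_s\|_{TV}\le2Me^{2MT}$. It contains all mild solutions.

\begin{lem}\label{lem:K}
For $v\in\shk_0$ and $t\in\,]0,T]$ we have $\|v_t\|_1\le C$, $\|v_t\|_{1,1}\le Ct^{-1/2}$ and
\begin{equation}\label{eq:bias}
\|K_\eps*v_t-v_t\|_{1,1}\le C\min(t^{-1/2},\eps/t)+C\eps\log(2/\eps).
\end{equation}
The closure $\shk$ of $\shk_0$ in the Fr\'echet space $C(]0,T],W^{1,1}_{\rm loc}(\R^d))$ is convex and compact.
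\end{lem}

\begin{proof}
The first two bounds follow from \eqref{eq:gauss}. Also by \eqref{eq:gauss}, a translation by $h$ changes $p(s,x,t,\cdot)$ by at most $C\min((t-s)^{-1/2},|h|/(t-s))$ in $W^{1,1}$. Integrating in $s$, we get
\begin{equation}\label{eq:transl}
\|v_t(\cdot+h)-v_t\|_{1,1}\le C\min(t^{-1/2},|h|/t)+C|h|\log(2+1/|h|).
\end{equation}
Integration against $|K_\eps(-h)|dh$ gives \eqref{eq:bias}.

For $\tau>0$, \eqref{eq:transl} and the Riesz-Kolmogorov theorem show that $\{v_t:v\in\shk_0,\ t\ge\tau\}$ has compact closure in $W^{1,1}_{\rm loc}$. On that closure the strong topology coincides with that of distributions. For $\varphi\in C_0^\infty(\R^d)$, the derivative $\frac d{dt}\langle v_t,\varphi\rangle=\langle v_t,L_t\varphi\rangle+\langle\nu_t,\varphi\rangle$ is bounded uniformly in $v$. So $\shk_0$ is equicontinuous on $[\tau,T]$, and Ascoli's theorem applies.
\end{proof}

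\section{Existence/uniqueness of the Feynman-Kac type representation}

The condition on the initial law is
\begin{equation}\label{eq:U}
\lim_{r\to0}\ r^{2-d}\log(1/r)\ \sup_{x\in\R^d}\uo(B(x,r))=0 .
\end{equation}

\begin{thm}\label{thm:WP}
For every probability measure $\uo$, \eqref{eq:PDE} has a mild solution; equivalently, \eqref{eq:FK} has a solution in $L^1([0,T],W^{1,1}(\R^d))$. Under \eqref{eq:U} it is unique.
\end{thm}

\begin{proof}
{\bf Existence.} The set $\shk'=\{v\in\shk:\|v_t\|_1\le e^{Mt}\text{ for all }t\}$ is convex and compact. The right-hand side of \eqref{eq:mild} defines a map $\Pi:\shk'\to\shk'$. Let $v^n\to v$ in $\shk'$. For each $s$, the functions $v^n_s\Lambda(s,\cdot,Jv^n_s)$ are bounded in $L^1$ and converge in $L^1_{\rm loc}$ to $v_s\Lambda(s,\cdot,Jv_s)$. For $\varphi\in C_0^\infty$, the function $P_{s,t}\varphi$ is bounded and vanishes at infinity, so $\langle\Pi(v^n)_t,\varphi\rangle\to\langle\Pi(v)_t,\varphi\rangle$. By compactness $\Pi(v^n)\to\Pi(v)$. The Schauder-Tychonoff theorem gives a fixed point.

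{\bf Uniqueness.} Covering $\R^d$ with balls of radius $\sqrt t$, we get $\|p_t\|_\infty\le Ct^{-d/2}\sup_x\uo(B(x,\sqrt t))$. Hence
\begin{equation}\label{eq:pt}
\|p_t\|_\infty=o\Big(\frac1{t\log(1/t)}\Big),\qquad t\to0 .
\end{equation}
Let $w$ be the difference of two solutions. By \eqref{eq:apriori}, $\|w_t\|_\infty\le Ct\|p_t\|_\infty$. The operator $L_t^*-\frac12{\rm div}(a\nabla\cdot)$ is of first order with bounded coefficients. Therefore, in the sense of distributions,
$$
\partial_tw-\tfrac12{\rm div}(a\nabla w)=f,\qquad |f|\le\gamma(t)(|w|+|\nabla w|),\qquad\gamma(t):=C(1+\|p_t\|_\infty).
$$
Fix $\tau>0$. By \eqref{eq:apriori}, $w\in L^2([\tau,T],H^1)$ and $\partial_tw\in L^2([\tau,T],H^{-1})$. Set $\tilde w_t=w_t\exp(-\int_\tau^t\gamma)$ and $\psi=(\tilde w-\|w_\tau\|_\infty)_+$. We have
$$
\partial_t\tilde w-\tfrac12{\rm div}(a\nabla\tilde w)\le\gamma\,(|\tilde w|-\tilde w+|\nabla\tilde w|),
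$$
and $|\tilde w|=\tilde w$ where $\psi>0$. Testing against $\psi$ gives
$$
\tfrac12\tfrac d{dt}\|\psi_t\|_2^2\le-\tfrac{c_a}2\|\nabla\psi_t\|_2^2+\gamma(t)\|\nabla\psi_t\|_2\|\psi_t\|_2\le C_\tau\|\psi_t\|_2^2 .
$$
Since $\psi_\tau=0$, we get $\psi=0$. The same argument applies to $-w$, so for $t\ge\tau$
$$
\|w_t\|_\infty\le C\tau\|p_\tau\|_\infty\exp\Big(C\int_\tau^T\|p_s\|_\infty ds\Big).
$$
By \eqref{eq:pt}, the right-hand side is at most $(\log\frac1\tau)^{-1+o(1)}$ as $\tau\to0$. Hence $w=0$.
\end{proof}

Condition \eqref{eq:U} always holds when $d=1$. In higher dimension it is sharp, including the logarithm.

\begin{prop}\label{prop:NU}
Let $d\ge2$ and suppose that $\liminf_{r\to0}r^{2-d}\log(1/r)\,\uo(B(x_0,r))>0$ for some $x_0$. Then there is a function $\Lambda$, satisfying item 2.\ of Assumption \ref{ass:1}, for which \eqref{eq:PDE} has two distinct mild solutions.
\end{prop}

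\begin{proof}
See Section \ref{sec:NU} of the Appendix.
\end{proof}

\begin{rem}
By H\"older's inequality, \eqref{eq:U} holds for densities in $L^q$, $q>d/2$. Proposition \ref{prop:NU} applies to the density on $B(0,\frac12)$ proportional to $|x|^{-2}(\log\frac1{|x|})^{-1}$ if $d\ge3$, and to $|x|^{-2}(\log\frac1{|x|})^{-2}$ if $d=2$. These densities belong to $L^{d/2}$, which is also the critical space for the heat equation with a quadratic source \cite{Weissler,BC}.
\end{rem}

\section{Particles system algorithm}

\subsection{Weighted empirical measures}

Given the paths $\xi^1,\dots,\xi^N$, \eqref{eq:PS} is a locally Lipschitz system of ordinary differential equations for $V=(V^1,\dots,V^N)$, with $e^{-MT}\le V^j\le e^{MT}$. It has a unique solution, adapted to $\shf_t:=\sigma(\xi^j_s:s\le t,\ j\le N)$, and the pairs $(\xi^j,V^j)$ are exchangeable. A dot denotes a time derivative.

We set $D_0:=K_\eps$, $D_1:=JK_\eps$ and
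$$
\eta_0:=\frac1{\sqrt{N\eps^d}},\qquad\eta_1:=\frac1{\sqrt{N\eps^{d+2}}}=\frac{\eta_0}{\eps}.
$$
For $k=0,1$, scaling gives
\begin{equation}\label{eq:D}
\|D_k\|_1\le C\eps^{-k},\qquad\|D_k\|_2^2\le CN\eta_k^2,\qquad\|D_k\|_\infty\le CN\eta_k\eta_0 .
\end{equation}
For a Borel set $O$, let $\vartheta_k(t,O):=N^{-1/2}\int_O(|D_k|^2*p_t)^{1/2}dy$. Consider the moment condition
\begin{equation}\label{eq:mom}
\int|x|^{d+1}\uo(dx)<\infty ,
\end{equation}
which is also used in the proof of \eqref{eq:old}, through Carlson's inequality. We have
\begin{equation}\label{eq:theta}
\vartheta_k(t,O)\le C_{t,O}\,\eta_k\ \text{ if $O$ is bounded},\qquad\vartheta_k(t,\R^d)\le C\eta_k\ \text{ under \eqref{eq:mom}}.
\end{equation}
The first bound holds because $p_t$ is bounded. The second follows from the Cauchy-Schwarz inequality with the weight $(1+|y|)^{d+1}$, as for independent samples \cite{HK}: this weight is submultiplicative, its inverse is integrable, and $\sup_t\E|Y_t|^{d+1}<\infty$.

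For a random vector $R=(R^1,\dots,R^N)$ we write
$$
\mu_t[R]:=\frac1N\sum_{j=1}^NR^j\delta_{\xi^j_t},\qquad[R]_q:=\Big(\frac1N\sum_{j=1}^N\E|R^j|^q\Big)^{1/q}.
$$
Thus $Ju^{\eps,N}_t=D_1*\mu_t[V_t]$. If $A$ is absolutely continuous in time and $A_0=0$, then
\begin{equation}\label{eq:layer}
\mu_t[A_t]=\int_0^t\mu_t[\dot A_s]\,ds .
\end{equation}
When $A$ is adapted, the weights under the integral are known at time $s$, while the positions are taken at the later time $t$. The next lemma takes advantage of this delay. It assumes no independence between the weights.

\begin{lem}\label{lem:key}
Let $0\le s<t\le T$, $k\in\{0,1\}$, and let $R$ be $\shf_s$-measurable.
\begin{enumerate}
\item Suppose that $|R^j|\le1$ for all $j$. For every bounded Borel $\varphi$ and every Borel set $O$,
\begin{align}
\E\langle\mu_t[R]-P^*_{s,t}\mu_s[R],\varphi\rangle^2&\le N^{-1}\langle p_t,\varphi^2\rangle,\label{eq:key0}\\
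\E\|D_k*\mu_t[R]\|_{L^1(O)}&\le C(t-s)^{-1/2}[R]_1+\vartheta_k(t,O).\label{eq:key1}
\end{align}
\item Suppose that $N\eps^d\ge1$. Then
\begin{equation}\label{eq:key2}
\frac1N\sum_{i=1}^N\E|D_k*\mu_t[R](\xi^i_t)|\le C(1+\|p_t\|_\infty)\Big(\frac{[R]_1}{\sqrt{t-s}}+\eta_k[R]_2+\eta_k\eta_0^{1/2}[R]_4\Big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Given $\shf_s$, the variables $\xi^j_t$ are independent, with densities $\pi_j:=p(s,\xi^j_s,t,\cdot)$. This gives \eqref{eq:key0}. Moving the derivative from $K_\eps$ to $\pi_j$ and using \eqref{eq:gauss}, we get
\begin{equation}\label{eq:smooth}
\|D_k*\pi_j\|_1\le C(t-s)^{-1/2}.
\end{equation}
Together with \eqref{eq:key0} for the components of $D_k(y-\cdot)$, this proves \eqref{eq:key1}.

For item 2., write $D=D_k$ and $\lambda=1+\|p_t\|_\infty$. We isolate the term $j=i$, and split the others into conditional mean and fluctuation:
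\begin{align*}
\E\big[|D*\mu_t[R](\xi^i_t)|\,\big|\,\shf_s,\xi^i_t\big]\le{}&\frac{\|D\|_\infty}N|R^i|+\frac1N\sum_{j\ne i}|R^j|\,|D*\pi_j|(\xi^i_t)\\
&+\Big(\frac1{N^2}\sum_{j\ne i}|R^j|^2\,(|D|^2*\pi_j)(\xi^i_t)\Big)^{1/2}.
\end{align*}
We now average over $i$ and exchange the sums. Set $S_j(f):=\frac1N\sum_{i\ne j}f(\xi^i_t)$. By Jensen's inequality and \eqref{eq:D}, the left-hand side of \eqref{eq:key2} is at most
\begin{equation}\label{eq:three}
C\eta_k\eta_0[R]_1+\frac1N\sum_j\E\big[|R^j|\,S_j(|D*\pi_j|)\big]+\Big(\frac1{N^2}\sum_j\E\big[|R^j|^2S_j(|D|^2*\pi_j)\big]\Big)^{1/2}.
\end{equation}
Given the path $\xi^j$ alone, the $\xi^i_t$ with $i\ne j$ are i.i.d.\ with density $p_t\le\lambda$. So, if $f\ge0$ is a function determined by $\xi^j$,
$$
S_j(f)\le\lambda\|f\|_1+X,\qquad\text{where}\quad\E[X^2\,|\,\xi^j]\le\lambda\|f\|_2^2/N .
$$
For $f=|D*\pi_j|$ we have \eqref{eq:smooth} and $\|f\|_2\le\|D\|_2$. For $f=|D|^2*\pi_j$ we have $\|f\|_1=\|D\|_2^2$ and $\|f\|_2\le\|D\|_\infty\|D\|_2$. By the Cauchy-Schwarz inequality and \eqref{eq:D}, the last two terms of \eqref{eq:three} are therefore bounded by
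$$
C\lambda\big((t-s)^{-1/2}[R]_1+\eta_k[R]_2\big)\qquad\text{and}\qquad C\lambda\,\eta_k\big([R]_2^2+\eta_0[R]_4^2\big)^{1/2}.
$$
Since $\eta_0\le1$ and $[R]_1\le[R]_2$, \eqref{eq:key2} follows.
\end{proof}

\subsection{Exact order of the error}

In the rest of this section we suppose the following.

\begin{ass}\label{ass:2}
$\uo$ has a bounded density and satisfies \eqref{eq:mom}.
\end{ass}

Then $\sup_t\|p_t\|_\infty<\infty$, and \eqref{eq:PDE} has a unique mild solution $u$. We denote the kernel bias by
$$
b_\eps(t):=\|K_\eps*u_t-u_t\|_{1,1},\qquad\bar b_\eps:=\int_0^Tb_\eps(t)\,dt .
$$
By \eqref{eq:bias}, $\bar b_\eps\le C\eps\log(2/\eps)$.

\begin{thm}\label{thm:rate}
Under Assumption \ref{ass:2} there are $c,C,\eps_0>0$ such that, for $\eps\le\eps_0$ and $N\eps^d\ge1$,
\begin{equation}\label{eq:twosided}
c\Big(\bar b_\eps+\frac1{\sqrt{N\eps^{d+2}}}\Big)\le\int_0^T\E\|u^{\eps,N}_t-u_t\|_{1,1}\,dt\le C\Big(\bar b_\eps+\frac1{\sqrt{N\eps^{d+2}}}\Big).
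\end{equation}
Moreover, for every $t\in\,]0,T]$,
\begin{equation}\label{eq:pointwise}
\E\|u^{\eps,N}_t-u_t\|_{1,1}\le C\Big(\frac{\eps\log(2/\eps)}t+\frac1{\sqrt{N\eps^{d+2}}}\Big).
\end{equation}
\end{thm}

\begin{proof}
Let $\ell_s:=\Lambda(s,\cdot,Ju_s)$. For a path $\omega$ let $U_t(\omega):=\exp\int_0^t\ell_s(\omega_s)ds$, and let $U^j_t:=U_t(\xi^j)$ be the exact weights. We decompose
\begin{equation}\label{eq:dec}
Ju^{\eps,N}_t-Ju_t=\beta_t+n_t+D_1*\mu_t[V_t-U_t],
\end{equation}
where $\beta_t:=J(K_\eps*u_t-u_t)$ and $n_t:=D_1*(\mu_t[U_t]-u_t)$.

{\bf Step 1. The independent part.} By \eqref{eq:FK}, $n_t(y)$ is an average of $N$ centered i.i.d.\ vectors. Hence, by \eqref{eq:theta},
\begin{equation}\label{eq:iidup}
\E\|\beta_t+n_t\|_1\le b_\eps(t)+C\eta_1 .
\end{equation}
The left-hand side is at least $b_\eps(t)$, by Jensen's inequality. We also apply Lemma \ref{lem:lower} with $H=\partial_1K$, the weights $U_t$ and the trivial $\sigma$-field, and integrate over $y\in\R^d$. This gives the lower bound $\eps^{-1}(c\eta_0-CN^{-1/2})=\eta_1(c-C\eps^{d/2})$. So, if $\eps_0$ is small enough,
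\begin{equation}\label{eq:iidlow}
\E\|\beta_t+n_t\|_1\ge c\,(b_\eps(t)+\eta_1),\qquad t\in\,]0,T].
\end{equation}
In $n_t(\xi^1_t)$ the term of index $1$ is bounded by $C\eta_1\eta_0$. The other terms are centered and independent given $\xi^1$. Expanding the fourth power, we obtain
\begin{equation}\label{eq:n4}
\E|n_t(\xi^1_t)|^4\le C\big(\eta_1^4\eta_0^4+N^{-2}\|D_1\|_2^4+N^{-3}\|D_1\|_\infty^2\|D_1\|_2^2\big)\le C\eta_1^4 .
\end{equation}

{\bf Step 2. The interaction.} For $f\ge0$ on $[0,T]$ and $\rho>0$, set
$$
If(t):=\int_0^t(t-s)^{-1/2}f(s)\,ds,\qquad|f|_\rho:=\int_0^Te^{-\rho t}f(t)\,dt .
$$
Then $|If|_\rho\le\sqrt{\pi/\rho}\,|f|_\rho$ and $I^2f(t)=\pi\int_0^tf$. Let
$$
\alpha(t):=\E|Ju^{\eps,N}_t(\xi^1_t)-Ju_t(\xi^1_t)|,\qquad r(t):=\E\|D_1*\mu_t[V_t-U_t]\|_1 .
$$
The function $\alpha$ is integrable, because $\alpha(t)\le C\|D_1\|_\infty+C\|u_t\|_{1,1}$. Since $\Lambda$ is bounded and Lipschitz, $A:=V-U$ satisfies
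$$
|\dot A^j_s|\le C,\qquad[\dot A_s]_1\le C\alpha(s)+C\int_0^s\alpha .
$$
We evaluate \eqref{eq:dec} at $\xi^1_t$ and use exchangeability, \eqref{eq:n4}, \eqref{eq:layer} and \eqref{eq:key2}. For $r$ we use \eqref{eq:layer}, \eqref{eq:key1} and \eqref{eq:theta}. This yields
\begin{equation}\label{eq:volterra}
\alpha\le C(b_\eps+\eta_1)+CI\alpha,\qquad r(t)\le CI\alpha(t)+Ct\eta_1\le CI(\alpha+\eta_1)(t).
\end{equation}
Hence, for all $\rho$ larger than a constant, and with $C$ independent of $\rho$,
\begin{equation}\label{eq:rho}
|\alpha|_\rho\le C|b_\eps+\eta_1|_\rho,\qquad|r|_\rho\le C\rho^{-1/2}|b_\eps+\eta_1|_\rho .
\end{equation}

{\bf Step 3. Conclusion.} Fix $\rho$ so large that $C\rho^{-1/2}$ in \eqref{eq:rho} is less than half the constant $c$ of \eqref{eq:iidlow}. By \eqref{eq:dec}, \eqref{eq:iidup} and \eqref{eq:iidlow}, the $|\cdot|_\rho$ norm of $t\mapsto\E\|u^{\eps,N}_t-u_t\|_{1,1}$ is bounded above and below by multiples of $|b_\eps+\eta_1|_\rho$. This is \eqref{eq:twosided}.

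Applying $I$ to the first inequality in \eqref{eq:volterra} and using \eqref{eq:rho}, we get $I\alpha\le C(Ib_\eps+\bar b_\eps+\eta_1)$. Therefore
\begin{equation}\label{eq:oracle}
\E\|u^{\eps,N}_t-u_t\|_{1,1}\le b_\eps(t)+C\big(Ib_\eps(t)+\bar b_\eps+\eta_1\big).
\end{equation}
Finally $Ib_\eps(t)\le\sqrt{2/t}\,\bar b_\eps+C\sup_{[t/2,t]}b_\eps$, and \eqref{eq:pointwise} follows from \eqref{eq:bias}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For $\eps=N^{-1/(d+4)}$ the error in $W^{1,1}$ is $O(N^{-1/(d+4)}\log N)$, with no further regularity. Suppose that $u\in L^1([0,T],W^{m+1,1})$, that $\int|x|^m|K|<\infty$, and that the moments of $K$ of orders $1,\dots,m-1$ vanish. Then $\bar b_\eps\le C\eps^m$ by Taylor's formula, and \eqref{eq:twosided} gives the rate $N^{-m/(2m+d+2)}$ for $\eps=N^{-1/(2m+d+2)}$.
\item The bound \eqref{eq:old} concerns $u^{\eps,N}-u^\eps$, where $u^\eps=K_\eps*\gamma^\eps$ and $\gamma^\eps$ solves the regularized Feynman-Kac equation of \cite{LOR}. The proof above applies with $\ell_s=\Lambda(s,\cdot,Ju^\eps_s)$, $n_t=D_1*(\mu_t[U_t]-\gamma^\eps_t)$ and $\beta=0$. So \eqref{eq:oracle} replaces \eqref{eq:old} by $C(N\eps^{d+2})^{-1/2}$, uniformly in $t$.
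\end{enumerate}
\end{rem}

\subsection{A faster rate in $L^1$}

When $\Lambda$ is smooth, the noise on the gradient averages out to first order.

\begin{thm}\label{thm:L1}
Suppose that Assumption \ref{ass:2} holds, and that $\nabla_{(y,z)}\Lambda$ exists and is Lipschitz in $(y,z)$, uniformly in $(t,x)$. Then, for all $\eps$, $N$ and $t\in\,]0,T]$,
$$
\E\|u^{\eps,N}_t-u_t\|_1\le\|K_\eps*u_t-u_t\|_1+C\Big(\bar b_\eps+\frac1{\sqrt{N\eps^d}}+\frac1{N\eps^{d+2}}\Big).
$$
\end{thm}

\begin{rem}\label{rem:L1}
If $\int xK(x)dx=0$ and $\sup_t\|u_t\|_{W^{3,1}}<\infty$, both bias terms are $O(\eps^2)$. For $\eps=N^{-1/(d+4)}$, all four terms are then $O(N^{-2/(d+4)})$. This is the bandwidth observed numerically in \cite{LOR4}, whose test cases however have an unbounded $\Lambda$.
\end{rem}

The $L^1$ error is always bounded, so we may assume $\eta_1\le1$. We keep the notations of the previous proof and set
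$$
B_s:=\nabla_{(y,z)}\Lambda(s,\cdot,Ju_s),\qquad X^j_t:=\int_0^tB_s(\xi^j_s)\cdot n_s(\xi^j_s)\,ds .
$$
The function $B$ is bounded. We first estimate the effect of the linear correction $U_tX_t=(U^j_tX^j_t)_j$ to the weights.

\begin{lem}\label{lem:lin}
We have $\E|D_1*\mu_t[U_tX_t](\xi^1_t)|+\E\|K_\eps*\mu_t[U_tX_t]\|_1\le C(\eta_0+\eta_1^2)$.
\end{lem}

\begin{proof}
For a bounded Borel $\varphi$ we have $\langle\mu_t[U_tX_t],\varphi\rangle=N^{-2}\sum_{j,l}h(\xi^j,\xi^l)$, where
$$
h(\omega,\omega'):=\varphi(\omega_t)U_t(\omega)\int_0^tB_s(\omega_s)\cdot\big[U_s(\omega')D_1(\omega_s-\omega'_s)-D_1*u_s(\omega_s)\big]ds .
$$
By \eqref{eq:FK} and \eqref{eq:D},
\begin{equation}\label{eq:h}
\E h(\omega,Y)=0,\qquad|h(\omega,\omega')|\le CN\eta_1\eta_0|\varphi(\omega_t)|,\qquad\E h(\xi^1,\xi^2)^2\le CN\eta_1^2\langle p_t,\varphi^2\rangle .
\end{equation}
Let ${\cal T}(\varphi):=N^{-2}\sum h(\xi^j,\xi^l)$, the sum being over distinct $j,l$ in a given subset of $\{1,\dots,N\}$. We use Hoeffding's decomposition \cite{Hoeffding}. The function $\bar h(\omega'):=\E h(Y,\omega')$ is centered, and $h(\omega,\omega')-\bar h(\omega')$ is centered in each variable. Hence
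$$
\E{\cal T}(\varphi)^2\le CN^{-2}\,\E h(\xi^1,\xi^2)^2+CN^{-1}\,\E\bar h(Y)^2 .
$$
Let $Q_{s,t}\varphi(x):=\E[\varphi(Y_t)\exp\int_s^t\ell_r(Y_r)dr\,|\,Y_s=x]$. By the Markov property, $\bar h(Y)$ is equal to $\int_0^tU_s(Y)f_s(Y_s)ds$ minus its mean, where
$$
f_s(x'):=\int u_s(x)\,Q_{s,t}\varphi(x)\,B_s(x)\cdot D_1(x-x')\,dx .
$$
Since $D_1=JK_\eps$ and $u$ is bounded, $\|f_s\|_{H^{-1}}^2\le C\|u_sQ_{s,t}\varphi\|_2^2\le C\langle p_s,(Q_{s,t}\varphi)^2\rangle$. Lemma \ref{lem:occ} now gives
\begin{equation}\label{eq:T}
\E{\cal T}(\varphi)^2\le\frac CN\Big(\eta_1^2\langle p_t,\varphi^2\rangle+\int_0^t\langle p_s,(Q_{s,t}\varphi)^2\rangle\,ds\Big).
\end{equation}

{\bf The $L^1$ norm.} We have $(Q_{s,t}\varphi)^2\le CP_{s,t}(\varphi^2)$, so \eqref{eq:T} is at most $CN^{-1}\langle p_t,\varphi^2\rangle$. Take $\varphi=K_\eps(y-\cdot)$ and integrate in $y$. By \eqref{eq:theta}, the terms with $j\ne l$ contribute at most $C\eta_0$. By \eqref{eq:h}, those with $j=l$ contribute at most $C\eta_1\eta_0$.

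{\bf The value at $\xi^1_t$.} Let $\varphi$ be a component of $D_1(y-\cdot)$. By \eqref{eq:gauss}, the operators $P_{s,t}$ and $Q_{s,t}$ are uniformly bounded on $L^2$, and $|P_{s,t}\varphi(x)|\le C(t-s)^{-1/2}(|K_\eps|*G_{t-s})(y-x)$. Therefore
$$
\|P_{s,t}\varphi\|_2^2\le C\min\big(\eps^{-d-2},(t-s)^{-1-d/2}\big),\qquad\int_0^t\|P_{s,t}\varphi\|_2^2\,ds\le C\eps^{-d}.
$$
The identity $Q_{s,t}\varphi=P_{s,t}\varphi+\int_s^tQ_{s,r}(\ell_rP_{r,t}\varphi)dr$ extends the last bound to $Q$. So \eqref{eq:T} gives $\E{\cal T}(\varphi)^2\le C(\eta_1^4+\eta_0^2)$, uniformly in $y$. We use this conditionally on $\xi^1$, with $y=\xi^1_t$ and the index set $\{2,\dots,N\}$.

Two groups of terms remain. Those with $j=1$ add up to $N^{-1}D_1(0)U^1_tX^1_t$, whose mean modulus is at most $C\eta_1^2\eta_0$ by \eqref{eq:n4}. By \eqref{eq:h}, those with $j\ne1$ and $l\in\{1,j\}$ contribute at most
$$
C\eta_1\eta_0\,\E|D_1(\xi^1_t-\xi^2_t)|\le C\eta_1\eta_0/\eps=C\eta_1^2 .
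$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Set
$$
\zeta^j_s:=\Lambda\big(s,\xi^j_s,(Ju_s+n_s)(\xi^j_s)\big)-\ell_s(\xi^j_s),\qquad\hat V^j_t:=U^j_t\exp\int_0^t\zeta^j_s\,ds .
$$
We write $V=U+UX+\Theta+A'$, with $\Theta:=\hat V-U-UX$ and $A':=V-\hat V$.

Omitting the index $j$, we have $\dot\Theta_s=\ell_s\Theta_s+U_s(\zeta_se^{\int_0^s\zeta}-B_s\cdot n_s)$. Moreover $|\zeta_s|\le C\min(1,|n_s|)$ and $|\zeta_s-B_s\cdot n_s|\le C|n_s|^2$. It follows that
$$
|\dot\Theta^j_s|\le C\min\big(\bar n^j_s,(\bar n^j_s)^2\big),\qquad\bar n^j_s:=|n_s(\xi^j_s)|+\Big(\int_0^s|n_r(\xi^j_r)|^2dr\Big)^{1/2}.
$$
By \eqref{eq:n4}, $[\dot\Theta_s]_1\le C\eta_1^2$ and $[\dot\Theta_s]_4\le C\eta_1$. Then \eqref{eq:layer} and \eqref{eq:key2} give
$$
\E|D_1*\mu_t[\Theta_t](\xi^1_t)|\le C\eta_1^2 .
$$

Let $\alpha'(t):=\E|(Ju^{\eps,N}_t-Ju_t-n_t)(\xi^1_t)|$. The vector $R=\dot A'_s$ has bounded entries, and $[R]_1\le C\alpha'(s)+C\int_0^s\alpha'$. By Young's inequality,
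$$
\eta_1[R]_2+\eta_1\eta_0^{1/2}[R]_4\le C\big(\eta_1[R]_1^{1/2}+\eta_1^{3/2}[R]_1^{1/4}\big)\le C(\eta_1^2+[R]_1).
$$
So \eqref{eq:dec}, \eqref{eq:key2} and Lemma \ref{lem:lin} yield $\alpha'\le C(b_\eps+\eta_0+\eta_1^2)+CI\alpha'$. As in \eqref{eq:rho}, we deduce
$$
[A'_t]_1\le C\int_0^T\alpha'\le C(\bar b_\eps+\eta_0+\eta_1^2).
$$
Finally,
$$
u^{\eps,N}_t-K_\eps*u_t=K_\eps*(\mu_t[U_t]-u_t)+K_\eps*\mu_t[U_tX_t]+K_\eps*\mu_t[\Theta_t+A'_t].
$$
The expected $L^1$ norms of these three terms are at most $C\eta_0$, $C(\eta_0+\eta_1^2)$ and $\|K\|_1([\Theta_t]_1+[A'_t]_1)$ respectively.
\end{proof}

\section{Convergence at and beyond the critical bandwidth}

In this section $\uo$ is again an arbitrary probability measure, and $\eps=\eps_N\to0$. We write $u^N:=u^{\eps_N,N}$.

\subsection{The limit equation}

Let $Z$ be a centered Gaussian vector with covariance $\Sigma_K:=\int\nabla K\otimes\nabla K$. This matrix is positive definite, because a nonzero integrable function cannot be constant in any direction. For $\sigma\in[0,\infty[$ we set
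$$
\Lambda^\sigma(t,x,y,z,w):=\E\,\Lambda\big(t,x,y,z+\sigma\sqrt{w_+}\,Z\big).
$$
For $\sigma=\infty$ we need $\Lambda$ to have directional limits at infinity:
\begin{equation}\label{eq:radial}
\text{for all $(t,x,y)$ and almost all $z$,}\quad\lim_{r\to\infty,\ z'\to z}\Lambda(t,x,y,rz')\ \text{ exists}.
\end{equation}
We then set $\Lambda^\infty(t,x,y,z,w):=\lim_{r\to\infty}\E\,\Lambda(t,x,y,rZ)$, which does not depend on $(z,w)$. Consider the system
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\partial_tv=L_t^*v+v\,\Lambda^\sigma(t,x,v,\nabla v,w),\\
\partial_tw=L_t^*w+2w\,\Lambda^\sigma(t,x,v,\nabla v,w),\\
v(0,\cdot)=w(0,\cdot)=\uo .
\end{array}\right.
\end{equation}
Its mild solutions are defined as in \eqref{eq:mild}. For $\sigma=0$ the first equation is \eqref{eq:PDE}. The function $w$ will be the limit density of the squared weights.

\begin{thm}\label{thm:crit}
Suppose that $N\eps^d\to\infty$ and $(N\eps^{d+2})^{-1/2}\to\sigma\in[0,\infty]$. If $\sigma=\infty$, suppose also \eqref{eq:radial}.
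\begin{enumerate}
\item System \eqref{eq:sys} has a mild solution. It is unique if $\uo$ has a bounded density. For $\sigma\in\{0,\infty\}$, condition \eqref{eq:U} is enough for uniqueness.
\item Whenever the solution $(v,w)$ is unique, $\E\|u^N_t-v_t\|_1\to0$ for every $t\in\,]0,T]$.
\item If in addition $\sigma=0$, then $\E\|\nabla u^N_t-\nabla v_t\|_{L^1(O)}\to0$ for every ball $O$, and for $O=\R^d$ under \eqref{eq:mom}.
\end{enumerate}
\end{thm}

For $q=1,2$, let $V^{(q)}:=((V^j)^q)_j$ and
\begin{equation}\label{eq:vN}
v^{N,q}_t:=p_t+\int_0^tP^*_{s,t}\mu_s[\dot V^{(q)}_s]\,ds,\qquad{\bf v}^N:=(v^{N,1},v^{N,2}).
\end{equation}
Then ${\bf v}^N$ is a random element of the compact set $\shk^2$. By \eqref{eq:layer} and \eqref{eq:key0},
\begin{equation}\label{eq:noise}
\E\langle\mu_t[V^{(q)}_t]-v^{N,q}_t,\varphi\rangle^2\le CN^{-1}\langle p_t,\varphi^2\rangle .
\end{equation}
The next lemma describes the values of $Ju^N_t$ seen by the particles.

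\begin{lem}\label{lem:local}
Suppose that $\eta_0\to0$, and let $c_N\in\,]0,1]$ be such that $c_N\to c_*$ and $c_N\eta_1\to s_*<\infty$. Let $F(x,y,z)$ be bounded, Borel and Lipschitz in $(y,z)$ uniformly in $x$, with $\sup_{y,z}|F(x,y,z)|\to0$ as $|x|\to\infty$. For a pair of functions $(v,w)$ on $\R^d$, set
$$
\bar F[v,w](x):=\E\,F\big(x,v(x),c_*\nabla v(x)+s_*\sqrt{w_+(x)}\,Z\big),
$$
the expectation acting on $Z$ only. Then, for $t\in\,]0,T]$ and $q=1,2$,
\begin{equation}\label{eq:local}
\E\Big|\frac1N\sum_{i=1}^N(V^i_t)^qF\big(\xi^i_t,u^N_t(\xi^i_t),c_N\nabla u^N_t(\xi^i_t)\big)-\langle v^{N,q}_t,\bar F[{\bf v}^N_t]\rangle\Big|\longrightarrow0 .
\end{equation}
\end{lem}

\begin{proof}
By uniform approximation we may assume that $F$ vanishes for $x$ outside a ball $O$. In this proof, constants may depend on $t$, $F$, $O$ and $\sup_Nc_N\eta_1$. Fix $0<h<\min(t,1)$. We freeze the weights at time $r:=t-h$, and define
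$$
\pi_j:=p(r,\xi^j_r,t,\cdot),\qquad\bar v^q:=\frac1N\sum_j(V^j_r)^q\pi_j,\qquad\zeta_N:=(K_\eps,c_N\nabla K_\eps)*\mu_t[V_r].
$$
Write $\bar{\bf v}=(\bar v^1,\bar v^2)$. The functions $\pi_j$ and $\bar v^q$, and their first two derivatives, are bounded by a deterministic constant $C_h$.

{\bf Step 1. Freezing the first term of \eqref{eq:local}.} We have $\mu_t[V_t-V_r]=\int_r^t\mu_t[\dot V_s]ds$. By \eqref{eq:key2} with $k=0$ and $k=1$, the first term differs from
$$
{\cal S}_N:=\frac1N\sum_i(V^i_r)^qF(\xi^i_t,\zeta_N(\xi^i_t))
$$
by at most $C(\sqrt h+h\eta_0+hc_N\eta_1)\le C\sqrt h$ in $L^1(\Omega)$.

{\bf Step 2. Freezing the second term.} By \eqref{eq:vN} and \eqref{eq:gauss}, $\|v^{N,q}_t-P^*_{r,t}v^{N,q}_r\|_{1,1}\le C\sqrt h$. We apply \eqref{eq:noise} at time $r$ to $p(r,\cdot,t,y)$ and to its first derivatives in $y$. This gives
$$
\E\|v^{N,q}_t-\bar v^q\|_{W^{1,1}(O)}\le C\sqrt h+C_hN^{-1/2}.
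$$
The difference $|\bar F[{\bf v}^N_t]-\bar F[\bar{\bf v}]|$ is bounded, and is at most $C|J(v^{N,1}_t-\bar v^1)|+C|v^{N,2}_t-\bar v^2|^{1/2}$. Furthermore $\bar v^q\le\frac CN\sum_j\pi_j$, and $\E|\frac1N\sum_j\pi_j(x)-p_t(x)|\le C_hN^{-1/2}$, where $p_t$ is bounded. Hence
$$
\limsup_N\ \E\big|\langle v^{N,q}_t,\bar F[{\bf v}^N_t]\rangle-\langle\bar v^q,\bar F[\bar{\bf v}]\rangle\big|\le Ch^{1/4}.
$$

{\bf Step 3. A conditional central limit theorem.} Since $h$ is arbitrary, it remains to prove that $\E|{\cal S}_N-\langle\bar v^q,\bar F[\bar{\bf v}]\rangle|\to0$ for fixed $h$. By bounded convergence we may fix the paths up to time $r$ and work with the conditional expectation $\E_r$. The weights $V^j_r$ are then deterministic, and the $\xi^j_t$ are independent with densities $\pi_j$.

The variable $\frac1N\sum_i(V^i_r)^q\bar F[\bar{\bf v}](\xi^i_t)$ has mean $\langle\bar v^q,\bar F[\bar{\bf v}]\rangle$ and variance at most $C/N$. Set $\Xi(x):=F(x,\zeta_N(x))-\bar F[\bar{\bf v}](x)$. It is enough to show that $\max_{i\ne i'}|\E_r[\Xi(\xi^i_t)\Xi(\xi^{i'}_t)]|\to0$.

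By \eqref{eq:D}, each of the $N$ terms of $\zeta_N$ is uniformly bounded by $C\eta_0$. Removing the terms $i$ and $i'$ makes $\zeta_N$ independent of $(\xi^i_t,\xi^{i'}_t)$. Therefore
\begin{equation}\label{eq:cov}
|\E_r[\Xi(\xi^i_t)\Xi(\xi^{i'}_t)]|\le C\eta_0+C_h\int_{O\times O}|\E_r[\Xi(x)\Xi(x')]|\,dx\,dx' .
\end{equation}
The mean of $\zeta_N(x)$ is $(\bar v^1(x),c_*\nabla\bar v^1(x))+o(1)$, and its first component has variance at most $C_h\eta_0^2$. The covariance matrix between the gradient components at $x$ and at $x'$ is
$$
(c_N\eta_1)^2\int\nabla K(z)\otimes\nabla K\Big(z+\frac{x'-x}\eps\Big)\,\bar v^2(x-\eps z)\,dz+O(1/N).
$$
This equals $s_*^2\,\bar v^2(x)\Sigma_K+o(1)$ if $x'=x$, and tends to $0$ if $x'\ne x$.

Fix $x\ne x'$, and consider any subsequence along which $J\bar v^1$ and $\bar v^2$ converge at $x$ and $x'$. By Lindeberg's theorem, $(\zeta_N(x),\zeta_N(x'))$ converges in law to a pair of independent Gaussian vectors. Their laws are the limits of those defining $\bar F[\bar{\bf v}](x)$ and $\bar F[\bar{\bf v}](x')$. So $\E_r[\Xi(x)\Xi(x')]\to0$ along every such subsequence, hence along the whole sequence. Dominated convergence in \eqref{eq:cov} ends the proof.
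\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
{\bf Step 1. Limit points solve \eqref{eq:sys}.} Let ${\bf v}=(v^1,v^2)$ be the limit in law of a subsequence of $({\bf v}^N)$ in $\shk^2$. Fix $t$, $q$ and $0\le\varphi\in C_0^\infty(\R^d)$, and put $\psi_s:=P_{s,t}\varphi$. By \eqref{eq:vN},
\begin{equation}\label{eq:ident}
\langle v^{N,q}_t-p_t,\varphi\rangle=q\int_0^t\frac1N\sum_i(V^i_s)^q\psi_s(\xi^i_s)\,\Lambda\big(s,\xi^i_s,Ju^N_s(\xi^i_s)\big)ds .
\end{equation}
For $H$ satisfying item 2.\ of Assumption \ref{ass:1}, and with the notation of Lemma \ref{lem:local}, let
$$
\Gamma_H({\bf v}):=\langle v^q_t-p_t,\varphi\rangle-q\int_0^t\langle v^q_s,\psi_s\bar H_s[{\bf v}_s]\rangle\,ds .
$$
This functional is bounded and continuous on $\shk^2$, by the argument used for $\Pi$ in Theorem \ref{thm:WP}.

Suppose $\sigma<\infty$. We take $c_N=1$, so that $(c_*,s_*)=(1,\sigma)$. By \eqref{eq:ident}, Lemma \ref{lem:local} and dominated convergence in $s$, we get $\E|\Gamma_\Lambda({\bf v}^N)|\to0$. Hence $\Gamma_\Lambda({\bf v})=0$ a.s.

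Suppose $\sigma=\infty$. We take $c_N=\min(1,1/\eta_1)$, so that $(c_*,s_*)=(0,1)$. Define
$$
H^\pm_n(s,x,y,z):=\pm\sup_{r\ge n,\ z'\in\R^d}\big(\pm\Lambda(s,x,y,rz')-n|z-z'|\big).
$$
These functions are Borel, bounded by $M$ and Lipschitz in $(y,z)$. As soon as $\eta_1\ge n$,
$$
H_n^-(s,x,y,c_Nz)\le\Lambda(s,x,y,z)\le H_n^+(s,x,y,c_Nz).
$$
So \eqref{eq:ident} and Lemma \ref{lem:local} give $\Gamma_{H_n^+}({\bf v})\le0\le\Gamma_{H_n^-}({\bf v})$ a.s. By \eqref{eq:noise} and the law of large numbers, $v^2_s\ge e^{-2MT}p_s>0$. Thus, for almost all $x$, the vector $\sqrt{v^2_s(x)}\,Z$ has a density. As $n\to\infty$, both $H^+_n$ and $H_n^-$ converge to the limit in \eqref{eq:radial} wherever it exists. Therefore $\bar H^\pm_{n,s}[{\bf v}_s]\to\Lambda^\infty(s,\cdot,v^1_s)$ almost everywhere and boundedly.

In both cases ${\bf v}$ satisfies a.s.\ the mild form of \eqref{eq:sys} at time $t$, tested against $\varphi$. Taking countably many pairs $(t,\varphi)$ and using continuity, we conclude that ${\bf v}$ is a.s.\ a mild solution. In particular a solution exists.

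{\bf Step 2. Uniqueness.} If $\sigma\in\{0,\infty\}$, Theorem \ref{thm:WP} applies to the first equation, and the second one is then linear. Let now $0<\sigma<\infty$, and let $\uo$ have a bounded density. Both components of a solution lie between $e^{-2MT}p_t$ and $e^{2MT}p_t$. For two solutions $(v,w)$ and $(v',w')$, this gives
$$
p_t\,|\sqrt{w_t}-\sqrt{w'_t}|\le C\sqrt{p_t}\,|w_t-w'_t|\le C|w_t-w'_t| .
$$
By \eqref{eq:gauss}, the function $\Delta(t):=\|v_t-v'_t\|_{1,1}+\|w_t-w'_t\|_1$ satisfies $\Delta\le CI\Delta$. Hence $\Delta=0$.

{\bf Step 3. Convergence.} If the solution is unique, $v^{N,1}\to v$ in probability in $\shk$. The tails are controlled by the pointwise bound $\E|Jv^{N,1}_t|\le Ct^{-1/2}G_t*\uo$. With Lemma \ref{lem:K}, we obtain $\E\|K_\eps*v^{N,1}_t-v_t\|_{1,1}\to0$. By \eqref{eq:noise},
$$
\E\|D_k*(\mu_t[V_t]-v^{N,1}_t)\|_{L^1(O)}\le C\vartheta_k(t,O).
$$
For $k=1$, \eqref{eq:theta} gives item 3. For $k=0$ it gives item 2.\ on every ball. This extends to $\R^d$, because $\E|u^N_t|\le C|K_\eps|*p_t$ has uniformly small mass outside large balls.
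\end{proof}

\begin{rem}
The limit does depend on $\sigma$. Let $\uo$ have a bounded density, and let $\Lambda(t,x,y,z)=1-\exp(-|z-\nabla p_t(x)|^2)$. The solution of \eqref{eq:PDE} is $u=p$, which has mass $1$. For every $\sigma\in\,]0,\infty]$ we have $\Lambda^\sigma>0$ when $w>0$, so that $\int v_t>1$ for $t>0$. In particular $v_t=e^tp_t$ for $\sigma=\infty$.
\end{rem}

\subsection{A necessary and sufficient condition for convergence}

\begin{corro}\label{cor:iff}
Suppose \eqref{eq:U} and $\eps_N\to0$. Let $u$ be the mild solution of \eqref{eq:PDE}, let $t\in\,]0,T]$, and let $O$ be a ball.
\begin{enumerate}
\item $\E\|u^N_t-u_t\|_{W^{1,1}(O)}\to0$ if and only if $N\eps_N^{d+2}\to\infty$. Under \eqref{eq:mom}, the same holds with $O=\R^d$.
\item If $\Lambda$ does not depend on $z$, then $\E\|u^N_t-u_t\|_1\to0$ if and only if $N\eps_N^d\to\infty$.
\end{enumerate}
\end{corro}

\begin{proof}
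Sufficiency follows from Theorem \ref{thm:crit}. In item 2.\ we apply it along subsequences on which $\eta_1$ converges in $[0,\infty]$, noting that $\Lambda^\sigma=\Lambda$ for every $\sigma$.

For necessity, let $k\in\{0,1\}$ and suppose that $e_N:=\E\|\partial_1^ku^N_t-\partial_1^ku_t\|_{L^1(O)}\to0$. Set $\theta_N:=\eps^{-k}(1+N\eps^d)^{-1/2}$. We must show that $\theta_N\to0$. Constants may depend on $t$ and $O$.

Fix $h\in\,]0,t[$ and $r=t-h$. We apply Lemma \ref{lem:lower} with $H=\partial_1^kK$, the weights $V_r$ and $\shg=\shf_r$. By \eqref{eq:gauss}, the conditional means appearing there are bounded by $C_h\eps^k$. Moreover $\int_O(H^2)_\eps*p_t\to\|H\|_2^2\int_Op_t>0$. So, for large $N$,
$$
\E\|\partial_1^kK_\eps*\mu_t[V_r]-\partial_1^ku_t\|_{L^1(O)}\ge c\,\theta_N-C_hN^{-1/2}.
$$
The quantity $\E\|D_k*\mu_t[V_t-V_r]\|_{L^1(O)}$ is at most $Ch\eps^{-k}$ by \eqref{eq:D}, and at most $C\sqrt h+Ch\eta_k$ by \eqref{eq:key1}. Since $\min(\eps^{-k},\eta_k)\le\sqrt2\,\theta_N$, we obtain
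$$
e_N\ge(c-Ch)\,\theta_N-C\sqrt h-C_hN^{-1/2}.
$$
Letting $N\to\infty$ and then $h\to0$ gives $\theta_N\to0$.
\end{proof}

\section{Appendix}

\subsection{General inequalities}

For a function $H$ on $\R^d$ we write $H_\eps=\eps^{-d}H(\cdot/\eps)$.

\begin{lem}\label{lem:lower}
Let $H$ be bounded, Borel, integrable and not a.e.\ zero. Let $t>0$, and let $R^j\in[e^{-MT},e^{MT}]$ be random weights such that the pairs $(R^j,\xi^j_t)$ are independent given a $\sigma$-field $\shg$. For $y\in\R^d$, set $X_j:=R^jH_\eps(y-\xi^j_t)$. Then, for every real number $f$,
$$
\E\Big|\frac1N\sum_jX_j-f\Big|\ge c_H\frac{(H^2)_\eps*p_t(y)}{\sqrt{1+\|p_t\|_\infty N\eps^d}}-\frac1N\,\E\Big[\Big(\sum_j\E[X_j|\shg]^2\Big)^{1/2}\Big].
$$
\end{lem}

\begin{proof}
Every integrable $S$ satisfies $\E|S-\E[S|\shg]|\le2\E|S-f|$. We also recall the Marcinkiewicz-Zygmund inequality: there is a universal $c_0\in\,]0,1]$ such that $\E|\sum Z_j|\ge c_0\E[(\sum Z_j^2)^{1/2}]$ for independent centered $Z_j$. Applying it given $\shg$, and then the triangle inequality in $\R^N$, we get
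$$
N\,\E\Big|\frac1N\sum_jX_j-f\Big|\ge\frac{c_0}2\,\E\Big[\Big(\sum_jX_j^2\Big)^{1/2}\Big]-\E\Big[\Big(\sum_j\E[X_j|\shg]^2\Big)^{1/2}\Big].
$$
We have $\sum_jX_j^2\ge c\,\eps^{-2d}S$, where $S:=\sum_jH^2((y-\xi^j_t)/\eps)$ is a sum of i.i.d.\ variables. Its mean is
$$
m=N\eps^d\,(H^2)_\eps*p_t(y)\le N\eps^d\|H\|_2^2\|p_t\|_\infty,
$$
and $\E S^2\le m^2+\|H\|_\infty^2m$. H\"older's inequality $m\le(\E\sqrt S)^{2/3}(\E S^2)^{1/3}$ gives $\E\sqrt S\ge m(m+\|H\|_\infty^2)^{-1/2}$, and the result follows.
\end{proof}

The next estimate is an instance of the It\^o-Tanaka trick, see \cite{FGP}, and \cite{FH} for its use with particle systems.

\begin{lem}\label{lem:occ}
Suppose that $\uo$ has a bounded density. Let $f\in L^2([0,T]\times\R^d)$, and let $U$ be an absolutely continuous process with $U_0=1$ and $|\dot U|\le Me^{MT}$. Then
$$
\E\Big[\Big(\int_0^tU_sf_s(Y_s)\,ds\Big)^2\Big]\le C\int_0^t\|f_s\|_{H^{-1}}^2\,ds .
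$$
\end{lem}

\begin{proof}
The integral equals $\int_0^tf_s(Y_s)ds+\int_0^t\dot U_r\int_r^tf_s(Y_s)\,ds\,dr$. By Minkowski's inequality it suffices to bound the second moment of $\int_r^tf_s(Y_s)ds$ for each $r$. Since the densities $p_s$ are uniformly bounded, we may assume by approximation in $L^2$ that $f$ is smooth with compact support.

The function $\phi_s:=\int_s^tP_{s,s'}f_{s'}\,ds'$ is a classical solution of $\partial_s\phi+L_s\phi=-f$ with $\phi_t=0$. By \eqref{eq:gauss}, $\phi$ and $\nabla\phi$ have Gaussian decay. Multiplying the equation by $\phi$, integrating by parts and applying Gronwall's lemma, we get
$$
\sup_{s\le t}\|\phi_s\|_2^2+\int_0^t\|\nabla\phi_s\|_2^2\,ds\le C\int_0^t\|f_s\|_{H^{-1}}^2\,ds .
$$
By It\^o's formula, $\int_r^tf_s(Y_s)ds=\phi_r(Y_r)+\int_r^t\nabla\phi_s(Y_s)\cdot\Phi(s,Y_s)dW_s$. We conclude by the It\^o isometry and the bound on $p_s$.
\end{proof}

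\subsection{About transition kernels}

\begin{lem}\label{lem:kernel}
Under item 1.\ of Assumption \ref{ass:1}, $Y$ has a transition density $p(s,x,t,y)$. It is the classical fundamental solution of $\partial_s+L_s$ in the variables $(s,x)$, and of $\partial_t-L_t^*$ in the variables $(t,y)$. There is $\kappa>0$ such that, if $G_t$ is the centered Gaussian density with covariance $\kappa tI_d$, then \eqref{eq:gauss} holds and
\begin{equation}\label{eq:gausslow}
p(s,x,t,y)\ge c\,G_{c(t-s)}(y-x).
\end{equation}
\end{lem}

\begin{proof}
By interpolation, the space derivatives of $\Phi$ and $g$ up to order two are H\"older continuous in $(t,x)$. So $L_t$ and $L_t^*$, written in non-divergence form, are uniformly elliptic with bounded H\"older coefficients. For such operators, the fundamental solution and the Gaussian bounds on its derivatives up to order two are given in \cite[Chapter IV, Sections 11--14]{LSU}. The two fundamental solutions coincide by \cite[Chapter 1, Theorem 15]{Friedman}, and they are the transition density by It\^o's formula. For \eqref{eq:gausslow}, see \cite[Theorem 1.2(i)]{MPZ} in the case of a bounded drift.
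\end{proof}

\subsection{Proof of Proposition \ref{prop:NU}}\label{sec:NU}

We may take $x_0=0$. We construct a positive function $w$ and a nonlinearity for which both $p_t$ and $p_t+w_t$ are solutions.

{\bf Step 1. The function $w$.} Let $m(t):=(1+\log(T/t))^{-1}$. This function is increasing, and satisfies $m\le1$, $m'=m^2/t$ and $m(t/2)\ge m(t)/2$. For $y\ne0$, set
$$
E(t,y):=\int_0^tp(s,0,t,y)\,s^{d/2-1}m(s)\,ds,\qquad\varrho:=E/m .
$$
Then $\partial_tE=L_t^*E$ on $\{y\ne0\}$. By \eqref{eq:gauss}, \eqref{eq:gausslow} and the substitution $s=t\theta$,
\begin{gather*}
c\int_{1/2}^1G_{c(1-\theta)}(z)\,d\theta\le\varrho(t,\sqrt t\,z)\le C\int_0^1G_{1-\theta}(z)\,d\theta,\\
|\nabla\varrho(t,\sqrt t\,z)|\le\frac C{\sqrt t}\int_0^1\frac{G_{1-\theta}(z)}{\sqrt{1-\theta}}\,d\theta .
\end{gather*}
Since $d\ge2$, the lower bound tends to infinity as $z\to0$. So there are constants $0<R_0<R_1$ such that
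$$
\varrho>2\ \text{ if }|y|\le R_0\sqrt t,\qquad\varrho<1\ \text{ if }|y|\ge R_1\sqrt t,\qquad|\nabla\varrho|\le Ct^{-1/2}\ \text{ if }|y|\ge R_0\sqrt t .
$$
Let $\chi(r):=\int_0^r\omega^2$, where $\omega$ is smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. Then $|\chi''|\le C\sqrt{\chi'}$. We set $w:=m\,\chi(\varrho)$, extended by $m\chi(2)$ at $y=0$. This function is positive, bounded and of class $C^{1,2}$ for $t>0$. The chain rule gives
\begin{equation}\label{eq:f}
f:=\partial_tw-L_t^*w=\big(m'-m\,L_t^*1\big)\big(\chi(\varrho)-\varrho\chi'(\varrho)\big)-\frac m2\,\chi''(\varrho)\,a\nabla\varrho\cdot\nabla\varrho .
\end{equation}

{\bf Step 2. The bound on $f$.} We claim that
\begin{equation}\label{eq:fb}
|f_t|\le C\,p_t\min(1,|Jw_t|).
\end{equation}
The function $f$ vanishes where $\varrho\le1$. Where $\varrho>1$, we have $w\ge m$ and $|y|\le R_1\sqrt t$. There, by \eqref{eq:gausslow} and the hypothesis on $\uo$,
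$$
p_t(y)\ge c\,t^{-d/2}\uo(B(0,\sqrt t))\ge c\,m(t)/t\ge c\,t^{-3/4}.
$$
The first term of \eqref{eq:f} is bounded by $Cm^2/t\le Cp_t\min(1,w)$. The second one vanishes unless $|y|\ge R_0\sqrt t$, so it is bounded by $Cm/t\le Cp_t$. Since $|\nabla w|=m\chi'(\varrho)|\nabla\varrho|$, it is also bounded by
$$
Cm\sqrt{\chi'(\varrho)}\,|\nabla\varrho|^2=C|\nabla\varrho|^{3/2}\sqrt{m|\nabla w|}\le Ct^{-3/4}\sqrt{w|\nabla w|}\le Cp_t|Jw| .
$$
This proves \eqref{eq:fb}.

{\bf Step 3. Two solutions.} On $[\tau,T]$ with $\tau>0$, the function $w$ is a bounded classical solution of $\partial_tw=L_t^*w+f$, where $f$ is bounded, continuous and of class $C^1$ in space. Hence $w_t=P^*_{\tau,t}w_\tau+\int_\tau^tP^*_{s,t}f_s\,ds$. We have $\|f_s\|_1\le C$ and $\|w_\tau\|_1\le\|E(\tau,\cdot)\|_1\le C\tau^{d/2}$. Letting $\tau\to0$, we get
$$
w_t=\int_0^tP^*_{s,t}f_s\,ds .
$$
In particular $w\in L^1([0,T],W^{1,1}(\R^d))$. Define, for $t>0$,
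$$
\Lambda(t,x,y,z):=\frac{f_t(x)}{p_t(x)+w_t(x)}\,\min\Big(1,\frac{|(y,z)-Jp_t(x)|}{|Jw_t(x)|}\Big).
$$
By \eqref{eq:fb}, $\Lambda$ is bounded and Lipschitz in $(y,z)$, uniformly in $(t,x)$. Moreover
$$
\Lambda(t,\cdot,Jp_t)=0,\qquad(p_t+w_t)\,\Lambda\big(t,\cdot,J(p_t+w_t)\big)=f_t .
$$
So $p_t$ and $p_t+w_t$ are two distinct mild solutions of \eqref{eq:PDE}. \qed

\end{document}
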